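\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
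\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}

\title[Categories of bounded weight modules]{Categories of bounded weight modules for basic classical Lie superalgebras at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the category of bounded weight modules over $\fsl(\infty|n)$ for all $0\le n\le\infty$. Every such module is a direct sum of Schur powers of the natural and conatural modules and of a module annihilated by the intersection of the kernels of the two oscillator homomorphisms. All blocks are described by explicit linear algebra data. The blocks of the trivial, natural and conatural modules are exceptional: they are glued from several cubical quivers, and contain modules which do not come from a Weyl superalgebra. Along the way we classify the simple bounded $\fsl(\infty|n)$-modules for finite $n$. We also complete the description of the category of bounded weight modules over the infinite-dimensional Lie superalgebras $\osp(m|2n)$ by including the case $n=1$. The results hold for generalized weight modules as well.
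\end{abstract}

\maketitle

{\small
\noindent 2020 MSC: Primary 17B65, 17B10\\
\noindent Keywords and phrases: direct limit Lie superalgebra, bounded weight module, Weyl superalgebra, block, idempotent ideal.}

\section*{Introduction}

Bounded weight modules are the building blocks in Mathieu's classification \cite{Mat} of simple weight modules over reductive Lie algebras. At infinity, the simple bounded modules over $\fsl(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ were found by Grantcharov and Penkov \cite{GrP}. The integrable bounded modules over classical Lie superalgebras were studied by Calixto and Penkov \cite{CP}. Grantcharov, Penkov and Serganova \cite{GPS} then classified all simple bounded modules over $\fsl(\infty|\infty)$ and over the infinite-dimensional $\osp(m|2n)$. Apart from certain tensor modules, these are pullbacks along a homomorphism to a Clifford superalgebra in the orthosymplectic case, and along one of two homomorphisms $\Upsilon_\pm$ to Weyl superalgebras in the case of $\fsl(\infty|\infty)$.

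Less is known about modules which are not simple. For $\osp(m|2n)$ with $n\ne1$ the category of bounded modules is described in \cite[Theorem 4.1]{GPS}. For $\fsl(\infty|\infty)$, \cite[Lemma 5.12]{GPS} gives necessary conditions for the existence of extensions, and the study of the category is left there as an open project. For $\fsl(\infty|n)$ with $0<n<\infty$, the classification of simple objects is stated only as an expectation, \cite[Remark 5.6]{GPS}.

In this paper we extend the classification of \cite{GPS} from simple modules to all bounded modules, for all of these Lie superalgebras and for the Lie algebra $\fsl(\infty)$. In fact we assume only that the generalized weight spaces are finite dimensional and that the simple subquotients are bounded.

The first main result, Theorem \ref{main}, says that such a module over $\fsl(\infty|n)$, $0\le n\le\infty$, is a direct sum of Schur powers of $V$ and $V_*$ and of a module annihilated by $\ker\Upsilon_+\cap\ker\Upsilon_-$. The second, Theorem \ref{blocks}, lists the blocks and identifies each with an explicit category of diagrams of vector spaces. A typical diagram has the shape of a cube, possibly of infinite dimension. For $V$ and for $V_*$ two cubes are glued at a vertex, and for the trivial module four cubes are. The relations at the common vertex allow bounded weight modules which are not pullbacks, see Example \ref{exotic}. So the statement ``Schur power or pullback'', which is true for simple modules, fails for indecomposable ones. For $\osp(m|2n)$ there is no gluing, and Theorem \ref{osp} removes the restriction $n\neq1$.

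The method is to work with ideals. We show that a $2\times2$ minor, or a $2\times 2$ permanent, of root vectors generates an idempotent ideal of $U(\fsl(8))$. Consequently, it annihilates any module whose simple subquotients it annihilates. Next, this single relation implies all relations of the Weyl superalgebra after multiplication by root vectors with new indices. The computation is a variant of Joseph's construction of minimal realizations \cite{J}. What is left is supported on tensor modules, and is handled by a gluing argument in the spirit of \cite{MV}. The cubical description of weight modules over Weyl algebras is known, see \cite{BBF}, \cite{GrS}, \cite{FGM}, \cite[Section 2]{GPS}, and the use of categories whose objects are weights goes back to \cite{DFO}. We use two classification results: that of \cite{GrP} for $\fsl(\infty)$ and, in Section \ref{sec-osp} only, that of \cite{GPS} for $\osp(m|2n)$.

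The paper is organized as follows. Section \ref{sec-prel} contains preliminaries. In Section \ref{sec-weyl} we describe the modules annihilated by $\ker\Upsilon_+\cap\ker\Upsilon_-$, and in Section \ref{sec-ideals} we prove the results on ideals. Section \ref{sec-osp} treats $\osp(m|2n)$. The simple bounded $\fsl(\infty|n)$-modules are classified in Section \ref{sec-simple}, and the category is determined in Section \ref{sec-cat}.

\section{Preliminaries}\label{sec-prel}

We work over $\C$. Throughout, $\g$ is $\fsl(\infty|n)$ with $0\le n\le\infty$, or $\osp(m|2n)$ with $m+n=\infty$. We write $\h$ for the diagonal Cartan subalgebra, $Q\subset\h^*$ for the root lattice, $U=\bigoplus_{\beta\in Q}U^\beta$ for the enveloping algebra, $U_{\le d}$ for its standard filtration, and $\id y$ for the two-sided ideal generated by $y$.

For $\g=\fsl(\infty|n)$, the natural module $V$ has a basis $e_i$, $i\in I=I_+\sqcup I_-$. Here $I_+=\{1,2,\dots\}$ labels the even vectors and $|I_-|=n$. The dual basis of $V_*$ is denoted by $e_{-i}$, and we set $B:=I_+$. For $\g=\osp(m|2n)$, the natural module $V$ has a basis of vectors $e_{\pm i}$ of weights $\pm\e_i$, $i\in I$, and possibly a vector $e_0$ of weight $0$. We then fix an infinite set $B=\{1,2,\dots\}\subset I$ of indices of the same parity, so that $\fgl(B)\subset\g$. In both cases $E_{ij}$ are the matrix units. For $K\subset I$, let $\g(K)\subset\g$ be the subalgebra obtained by discarding the indices in $I\setminus K$.

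Ideals of $U$ are stable under $\exp\ad x$ for even root vectors $x$, hence under the Weyl group. We use this without further comment to rename indices.

A \emph{generalized weight module} is a module $M=\bigoplus_{\lambda\in\h^*}M^\lambda$ such that $h-\lambda(h)$ is locally nilpotent on $M^\lambda$ for all $h\in\h$. These operators form a $\g$-endomorphism $h_{nil}$ of $M$, and $M$ is a weight module if all $h_{nil}$ vanish. It is \emph{bounded} if the dimensions of the $M^\lambda$ are bounded. Let $\cB$ be the category of bounded weight modules. It is contained in the category $\cF$ of generalized weight modules with all $M^\lambda$ finite dimensional and all simple subquotients in $\cB$.

As in \cite{GPS}, we fix a parity function on $\h^*$ compatible with the parity of roots. Any generalized weight module is canonically $M_1\oplus\Pi M_2$, where the parity of $M_i^\lambda$ is that of $\lambda$. We consider only modules with this parity, and omit $\Pi$ from the notation. A weight $\fsl(\infty|n)$-module supported on one $Q$-coset extends to a weight $\fgl(I)$-module, uniquely up to a multiple of the supertrace.

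A \emph{matching of length $k$} is a product $E_{p_1q_1}\cdots E_{p_kq_k}$ with $2k$ distinct indices from $B$. It is \emph{disjoint from} $y\in U$ if $y\in U(\g(K))$ for a finite set $K$ containing none of these indices. Let $T_k$ be the ideal generated by a matching of length $k$.

For $\g=\fsl(\infty|n)$ we call $\mathbb S_\mu V$ and $\mathbb S_\mu V_*$ \emph{Schur modules} of size $|\mu|$; the trivial module is included. They are simple and bounded. The highest weight of $\mathbb S_\mu V$ is $\sum\mu_i\e_i$ if $1,2,\dots$ precede $I_-$. The multiplicity of $\e_1+\dots+\e_{|\mu|}$ in $\mathbb S_\mu V$ is the dimension of the simple $S_{|\mu|}$-module labelled by $\mu$. A Schur module is annihilated by $T_k$ exactly when its size is less than $k$.

\begin{lemma}\label{nak}
Let $\fa\subset\g'\subset\g$ be subalgebras with $\dim\fa<\infty$, and let $P=P^2$ be an ideal of $U(\fa)$. If $P$ annihilates all simple subquotients of a $\g'$-module $M$, then $PM=0$.
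\end{lemma}

\begin{proof}
Let $v\in M$. As $U(\fa)$ is Noetherian, $U(\g')Pv$ is finitely generated. If it is nonzero, it has a simple quotient. The generating subspace $Pv=P(Pv)$ maps to zero in this quotient, a contradiction.
\end{proof}

\begin{lemma}\label{AR}
If $z$ is a matching disjoint from $y\in U$, then $\id yT_k+T_k\id y\subset\id{yz}$ for large $k$.
\end{lemma}

\begin{proof}
We may assume that $y\in U(\g(K))\cap U_{\le d}$ is a weight vector. Grade $U$ by the sum of the $\e_i$-coordinates with $i\notin K$. The degrees occurring in $U_{\le d}$ lie in $[-2d,2d]$. A root vector which neither lies in $\g(K)$ nor commutes with $\g(K)$ has exactly one index outside $K$, and has degree $\pm1$. Apply the PBW theorem with these vectors on the left, grouped by degree. It shows that $(\ad U)y$ is spanned by elements $y'=(\ad g)y$, where $g$ is a product of root vectors involving at most $8d$ indices outside $K$.

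Let $l$ be the length of $z$, and let $z'$ be a matching of length $k\geq l+8d$ with indices outside $K$. For each $y'$ there is a subproduct $z''$ of $z'$ of length $l$ which shares no index with $g$. Then $y'z''=z''y'=(\ad g)(yz'')\in\id{yz}$, so $y'z'$ and $z'y'$ lie in $\id{yz}$. It remains to note that $(\ad U)y$ generates $\id y$ both as a left and as a right ideal.
\end{proof}

\begin{lemma}\label{semisimple}
A module $M\in\cF$ is semisimple in each of the following cases:
\begin{enumerate}
\item[(a)] $\g=\fsl(\infty|n)$ and all simple subquotients of $M$ are Schur modules;
\item[(b)] $\g=\osp(m|2n)$ and all simple subquotients of $M$ are trivial or natural.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $M$ is supported on one $Q$-coset, and by symmetry that its simple subquotients are of the form $\mathbb S_\mu V$, all of the same size $a$. Let $\lambda=\sum_{i\in K}\e_i$, where $K\subset B$ and $|K|=a$. This is a weight of every simple subquotient, so $M^\lambda$ generates $M$ and meets every nonzero submodule. If $j\notin K$, then $E_{ij}M^\lambda=0$ for all $i\ne j$. Given $i\neq j$, choose $K$ not containing $i,j$. Then $h=[E_{ij},E_{ji}]$ kills $M^\lambda$, so $h_{nil}=0$. Thus $M$ is a weight module.

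Extend $M$ to $\fgl(I)$. By the PBW theorem, $U^0$ acts on $M^\lambda$ through $U(\fgl(K))^0$. The $\fgl(K)$-module generated by $M^\lambda$ is finite dimensional and semisimple, so $M^\lambda$ is a semisimple $U^0$-module. Each of its simple summands generates a simple submodule of $M$.

(b) The weights of $M$ lie in $\{0,\pm\e_i\}$. The root vectors for $\pm\e_i\pm\e_j$, $i\ne j$, kill the generating subspace $M^0+M^{\e_k}$ if $k\ne i,j$. As before, $M$ is a weight module. A vector $0\neq v\in M^{\e_1}$ is killed by all root vectors whose root has nonnegative $\e_1$-coordinate. Hence $(Uv)^{\e_1}=\C v$ and $(Uv)^0=\g^{-\e_1}v$. Comparing with the simple quotient $V$ of $Uv$, we get $Uv\simeq V$. So $UM^{\e_1}$ is a sum of natural modules, and it contains all $M^\lambda$ with $\lambda\ne0$. The kernel of $\g^{\e_1}$ on $M^0$ is a complement to it; here $\g^{\e_1}=0$ if $\e_1$ is not a root. This kernel is annihilated by $\g$, because $\g$ is generated by $\g^{\e_1}$ and the root vectors for $\pm\e_i\pm\e_j$, $i\ne j$.
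\end{proof}

\section{Weyl superalgebras and generalized weight modules}\label{sec-weyl}

In this section $\g=\fsl(\infty|n)$.

\subsection{Points and orbits}
For $\sigma=\pm$, let $D_\sigma$ be the Weyl superalgebra with generators $x_i,\partial_i$, $i\in I$, which are even for $i\in I_\sigma$ and odd otherwise. Let $A_\sigma$ be its subalgebra generated by all $x_i\partial_j$. Define
$$\Upsilon_\sigma:U(\fgl(I))\to A_\sigma,\qquad E_{ij}\mapsto x_i\partial_j,$$
and set
$$J_\sigma:=U\cap\ker\Upsilon_\sigma,\qquad J:=J_+\cap J_-,\qquad A:=A_+\times A_-,\qquad C:=U/J\subset A.$$
The algebras $A$ and $C$ are $Q$-graded. The algebra $A_\sigma^0$ is generated by the elements $u_i=x_i\partial_i$, so $H:=A^0$ is commutative.

A \emph{point} is a character $\nu$ of $H$. It is given by a sign $\sigma$ and numbers $\nu_i=\nu(u_i)$, with $\nu_i\in\{0,1\}$ for $i\notin I_\sigma$. We say that $\nu$ lies \emph{over} the weight $\nu|_\h$. An \emph{orbit} $\cO$ is the set of all points of sign $\sigma$ in a coset $\nu+Q$. Put
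$$Z(\cO):=\{i\in I_\sigma\mid\nu_i\in\Z\},\qquad F(\nu):=\{i\in Z(\cO)\mid\nu_i<0\}.$$
The sets $F(\nu)$, $\nu\in\cO$, are the \emph{vertices} of $\cO$. Two vertices are \emph{adjacent} if they differ by one element.

The \emph{range} of the coordinate $\nu_i$ is $\{0,1\}$ for $i\notin I_\sigma$. For $i\in I_\sigma$ it is $\nu_i+\Z$ if $\nu_i\notin\Z$, and otherwise the one of $\Z_{\ge0}$, $\Z_{<0}$ which contains $\nu_i$. Let $\omega$ be the point with $\omega_i=-1$ for $i\in I_\sigma$ and $\omega_i=1$ otherwise.

\begin{lemma}\label{vertices}
The vertices of $\cO\ni\nu$ are the subsets of $Z(\cO)$ which differ from $F(\nu)$ by a finite set, with two exceptions. The vertex $\emptyset$ is missing if $\nu$ is integral and finitely supported with negative sum. The vertex $I_\sigma$ is missing if $\nu-\omega$ is integral and finitely supported with positive sum.
\end{lemma}

\begin{proof}
Any such subset is $F(\nu')$ for a point $\nu'\in\nu+\bigoplus_i\Z\e_i$. To reach $\cO$, we lower or raise coordinates of $\nu'$ within their ranges until $\sum_i(\nu'_i-\nu_i)=0$. This fails exactly when we first arrive at $0$ or at $\omega$.
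\end{proof}

Let $H_\nu$ be the local ring of $H$ at $\nu$, and $\mathfrak m_\nu$ its maximal ideal. It is the localization at the origin of the polynomial ring in $\ell_i:=u_i-\nu_i$, $i\in I_\sigma$. The points are the objects of a linear category $\cD$, with morphisms $\cD(\nu,\nu+\beta):=A^\beta\otimes_HH_\nu$ and composition induced by multiplication in $A$. This space is zero if $\nu+\beta$ is not a point.

\begin{lemma}\label{D}
For $\nu,\nu'\in\cO$, the $H_\nu$-module $\cD(\nu,\nu')$ is free of rank one. The $\ell_i$ commute with all morphisms. Generators $p_{\nu'\nu}$ can be chosen so that $p_{\nu\nu}=1$ and
\begin{equation}\label{rule}
p_{\nu''\nu'}\,p_{\nu'\nu}=\Big(\prod_{i\in(F\triangle F')\cap(F'\triangle F'')}\ell_i\Big)\,p_{\nu''\nu},
\end{equation}
where $F,F',F''$ are the vertices of $\nu,\nu',\nu''$.
\end{lemma}

\begin{proof}
Consider the analogous category for $D_\sigma$. Define the step from $\nu$ to $\nu+\e_i$ as $x_i$. Define the step from $\nu$ to $\nu-\e_i$ as $\partial_iu_i^{-1}$ if $\nu_i\ne0$, and as $\partial_i$ if $\nu_i=0$. Fix $\nu^0\in\cO$ and a linear order on the odd variables. For odd $x_i$, multiply these steps by $(-1)^{\sum(\nu_j-\nu_j^0)}$, the sum being over the odd variables preceding $x_i$. Then steps in different directions commute. Opposite steps are mutually inverse, except for those between $\nu_i=-1$ and $\nu_i=0$, for which both compositions equal $\ell_i$. Take for $p_{\nu'\nu}$ a shortest composition of steps.
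\end{proof}

In particular, points of $\cO$ with the same vertex are isomorphic in $\cD$. Let $Y(\nu)$ be the unique simple quotient of $A\otimes_H\C_\nu$. By Lemma \ref{D}, it has a basis indexed by the points of $\cO$ with vertex $F(\nu)$. The operator $E_{ij}$ is nonzero between two basis vectors whenever their indices differ by $\e_i-\e_j$. Distinct points of $\cO$ lie over distinct weights, so $Y(\nu)$ is a simple multiplicity free $\g$-module.

\begin{lemma}\label{TY}
If $T_kY(\nu)=0$, then for some $a<k$ one of the following holds:
\begin{enumerate}
\item[(a)] $\nu$ is a sum of $a$ vectors $\e_i$, and $Y(\nu)$ is $S^aV$ for $\sigma=+$ and $\Lambda^aV$ for $\sigma=-$;
\item[(b)] $\omega-\nu$ is a sum of $a$ vectors $\e_i$, and $Y(\nu)$ is $S^aV_*$ for $\sigma=+$ and $\Lambda^aV_*$ for $\sigma=-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, the coordinates of $\nu$ can be lowered by a total of $k$ within their ranges, and can also be raised by a total of $k$. Each coordinate can be moved in some direction, so assume for instance that infinitely many coordinates in $B$ can be raised. Transfer $k$ units to $k$ of them, chosen among those which are not being lowered. At the resulting point, $k$ coordinates in $B$ can be lowered and $k$ others can be raised. So a matching of length $k$ acts nontrivially.
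\end{proof}

A point is \emph{special} if $T_2Y(\nu)=0$; its vertex and orbit are then also called special. There are four special orbits belonging to $\C$, namely those of $0$ and $\omega$ for both signs. There are two belonging to $V$, and two belonging to $V_*$.

\subsection{Modules over $C$}
Let $N$ be the image of $T_2$ in $C$.

\begin{lemma}\label{conductor}
\begin{enumerate}
\item[(a)] $N$ is an ideal of $A$, and $H$ is a finitely generated $C^0$-module.
\item[(b)] The localization $N^\beta_\nu:=N^\beta\otimes_HH_\nu$ equals $\cD(\nu,\nu+\beta)\mathfrak m_\nu$ if both $\nu$ and $\nu+\beta$ are special. Otherwise it equals $\cD(\nu,\nu+\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $z=E_{12}E_{34}$. The images of $z+E_{14}E_{32}$ and $z-E_{14}E_{32}$ in $A$ are $(2z,0)$ and $(0,2z)$. Hence $N=\Upsilon_+(T_2)\times\Upsilon_-(T_2)$. The algebra $A_\sigma$ is generated by $\Upsilon_\sigma(U)$ and $u_5$, and $\ad u_5$ preserves $\Upsilon_\sigma(U)$. Moreover, $u_5z=zu_5=\sigma E_{52}E_{15}E_{34}$ in $A_\sigma$. So $\Upsilon_\sigma(T_2)$ is an ideal of $A_\sigma$.

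Next, $A^0_\sigma$ is generated by $\h$ and $u_1$. Since $u_2-u_1$ comes from $\h$, the identity $E_{12}E_{21}=u_1(1+\sigma u_2)$ shows that $u_1$ is integral over $\Upsilon_\sigma(U^0)$.

(b) The localizations form an ideal of $\cD$. It contains the identity of $\nu$ exactly when $NY(\nu)\ne0$, that is, when $\nu$ is not special. If $\nu$ is special, then $Z(\cO)=I_\sigma$ and no vertex is missing. By \eqref{rule}, each $\ell_i$ then factors through a point with an adjacent vertex, and such a point is not special.
\end{proof}

\begin{definition}\label{rep}
A \emph{representation of an orbit} $\cO$ consists of a finite-dimensional space $R_F$ for each vertex $F$, commuting nilpotent operators $\ell_i$, $i\in I_\sigma$, on each $R_F$, and maps $p_{F'F}:R_F\to R_{F'}$. The maps are required to commute with the $\ell_i$ and to satisfy $p_{FF}=1$ and \eqref{rule}.

If $Z(\cO)=I_\sigma$ and no vertex is missing, this is the same as a collection of \emph{arrows} $a_i:R_F\to R_{F\triangle\{i\}}$ such that all $\ell_i=a_i^2$ are nilpotent and
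\begin{equation}\label{square}
a_ia_j=a_ja_i\qquad(i\ne j).
\end{equation}

A \emph{cluster} is either a single orbit which is not special, or the set of special orbits belonging to one of $\C$, $V$, $V_*$. In the latter case the special vertices are identified to one vertex $o$. A \emph{representation of a cluster} is a collection of representations of its orbits, with a common space $R_o$, such that
\begin{equation}\label{zero}
a'_ja_i=0\quad\text{if $a_i$ ends at $o$, and $a'_j$ starts at $o$ and belongs to another orbit.}
\end{equation}
For $i\in I$, let $\theta_i\in\operatorname{End}R_F$ be the sum of the operators $\ell_i$ over those orbits of the cluster which have the vertex $F$ and satisfy $i\in I_\sigma$. An empty sum is zero.
\end{definition}

\begin{theorem}\label{Cmod}
Every $M\in\cF$ with $JM=0$ is canonically a direct sum of modules $M_\fc$ indexed by the clusters. The modules with $M=M_\fc$ form a category equivalent to that of representations of $\fc$, and $Y(\nu)$ corresponds to the one-dimensional representation at $F(\nu)$. Such a module is bounded if and only if the numbers $\dim R_F$ are bounded. It is a weight module if and only if, at every vertex,
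\begin{equation}\label{weight}
\text{the operators $\theta_i$ for $i\in I_+$ and $-\theta_i$ for $i\in I_-$ all coincide.}
\end{equation}
\end{theorem}

\begin{proof}
Define a linear category $\cE$, whose objects are the weights, by
$$\cE(\lambda,\lambda+\beta):=(\text{image of }C^\beta)+\prod_\nu N_\nu^\beta\ \subset\ \prod_\nu\cD(\nu,\nu+\beta),$$
where $\nu$ runs over the points over $\lambda$. Give $\cD(\nu,\nu+\beta)$ the $\mathfrak m_\nu$-adic topology and the product the product topology. Composition is continuous, and the image of $C^\beta$ is dense in $\cE(\lambda,\lambda+\beta)$ by the Chinese remainder theorem.

We claim that the action map $C^\beta\to\operatorname{Hom}(M^\lambda,M^{\lambda+\beta})$ is continuous, the target being discrete. Let $\fa$ be the annihilator of $M^\lambda$ in $C^0$. By Lemma \ref{conductor}(a), the ideal $H\fa$ has finite codimension in $H$. So its zeros form a finite set $\Sigma$ of points over $\lambda$, and $\mathfrak m_\nu^k\subset H_\nu\fa$ for some $k$ and all $\nu\in\Sigma$. Let $c\in C^\beta$ vanish to order $k+1$ at these points. By Lemma \ref{conductor}(b), $c\in N_\nu^\beta\fa$ for all $\nu\in\Sigma$. Hence the ideal $\mathfrak i=\{f\in H\mid cf\in N^\beta\fa\}$ satisfies $\mathfrak i+H\fa=H$. Nakayama's lemma for the finitely generated $C^0$-module $H/\mathfrak i$ yields an element $f\in\mathfrak i\cap(1+\fa)$. Thus $cM^\lambda=cfM^\lambda=0$, as claimed.

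So the action of $C$ extends uniquely to a continuous action of $\cE$, and $C$-homomorphisms are $\cE$-homomorphisms. Conversely, a continuous $\cE$-module with finite-dimensional spaces restricts to a generalized weight $C$-module. The latter lies in $\cF$ because $C^0$ is commutative.

The algebra $\cE(\lambda,\lambda)$ contains the identity of each nonspecial point over $\lambda$, and the sum of the identities of the special points over $\lambda$. By continuity, these idempotents decompose $M^\lambda$ into finitely many nonzero summands. We regard the idempotents as new objects. Nonspecial objects with the same orbit and vertex are isomorphic by Lemma \ref{D}. The special objects belonging to $V$ are isomorphic via the elements $E_{ij}$, and the same holds for $V_*$. An element of $C^0$ takes the same value at all special points over $\lambda$, as they define the same $\g$-module. Therefore, by Lemma \ref{conductor}(b), the endomorphism algebra of a special object is $\C\oplus\bigoplus_\nu\mathfrak m_\nu$. All morphism spaces involving a nonspecial object are those of $\cD$. Keeping one object for each vertex, we obtain exactly the data of Definition \ref{rep}.

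For $M=M_\fc$, every $M^\lambda$ is a sum of at most four spaces $R_F$, and every $R_F$ occurs. This gives the criterion for boundedness. Finally, for $h=\sum h_iE_{ii}\in\h$ the endomorphism $h_{nil}$ acts on $R_F$ as $\sum h_i\theta_i$. This vanishes for all $h$ of supertrace zero if and only if \eqref{weight} holds.
\end{proof}

\section{Ideals generated by quadratic elements}\label{sec-ideals}

We identify $\sigma=\pm$ with $\pm1$, and set
$$r_\sigma:=E_{12}E_{34}-\sigma E_{14}E_{32},\qquad s_\sigma(t):=E_{12}E_{21}-(E_{11}-t)\big(1+\sigma(E_{22}-t)\big).$$
Both $r_\sigma$ and $s_\sigma(0)$ lie in $\ker\Upsilon_\sigma$.

For $\g=\osp(m|2n)\simeq\Lambda^2V$, let $J$ be the kernel of the canonical surjection of $U$ onto the even-degree part $Cl(V)_{ev}$ of the Clifford superalgebra of $V$. This is the ideal $J_\g$ of \cite{GPS}. In this case we take $\sigma=+$ if the indices in $B$ are symplectic, and $\sigma=-$ if they are orthogonal. On $\fgl(B)$ the surjection is $E_{ij}\mapsto x_i\partial_j+\frac\sigma2\delta_{ij}$. Hence $r_\sigma$ and $s_\sigma(\sigma/2)$ lie in $J$.

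\begin{proposition}\label{idem}
The ideal $P$ of $U(\fsl(8))$ generated by $r_\sigma$ satisfies $P=P^2$.
\end{proposition}

\begin{proof}
Different letters denote different indices. Let $b_{ik}^{jl}$ be the class of $E_{ij}E_{kl}-\sigma E_{il}E_{kj}$ in the bimodule $P/P^2$, on which $P$ acts by zero from both sides. Interchanging the two lower indices, or the two upper indices, multiplies $b_{ik}^{jl}$ by $-\sigma$.

The commutator of $E_{pq}E_{si}-\sigma E_{pi}E_{sq}\in P$ with $b_{ik}^{jl}$ vanishes. This gives
$$E_{pq}b_{sk}^{jl}=\sigma E_{sq}b_{pk}^{jl}.$$
Thus $E_{pq}b_{sk}^{jl}$ is multiplied by $\sigma$ under the transposition of $p,s$, and by $-\sigma$ under the transposition of $s,k$. The two transpositions are conjugate in $S_3$, so
\begin{equation}\label{Eb}
E_{pq}b_{sk}^{jl}=0.
\end{equation}

Now put $b=b_{13}^{24}$. We have
$$\ad(E_{26}E_{48}-\sigma E_{28}E_{46})\,\ad(E_{51}E_{73}-\sigma E_{53}E_{71})\,b=4b_{57}^{68}.$$
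Expand each of the two operators by the formula $\ad(xy)c=xyc-xcy-ycx+cyx$. The terms with both factors on the same side add up to an action of $P$, hence to zero. So every remaining term begins with $E_{jq}E_{pi}b$, where $j\in\{2,4\}$, $q\in\{6,8\}$, $p\in\{5,7\}$, $i\in\{1,3\}$. But $E_{jq}E_{pi}b=\sigma E_{ji}E_{pq}b=0$ by \eqref{Eb}. Hence $b_{57}^{68}=0$, and $P=P^2$.
\end{proof}

\begin{lemma}\label{gen}
\begin{enumerate}
\item[(a)] The ideal $\ker\Upsilon_\sigma$ of $U(\fgl(I))$ is generated by $s_\sigma(0)$.
\item[(b)] For $\g=\osp(m|2n)$, the ideal $J$ is generated by $s_\sigma(\sigma/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The associated graded homomorphisms are
$$S(V\otimes V_*)\to\bigoplus_kS^kV\otimes S^kV_*\qquad\text{and}\qquad S(\Lambda^2V)\to\bigoplus_k\Lambda^{2k}V,$$
where in the first case the parity of $V$ is that of the variables $x_i$. Their kernels are generated by the quadratic relations which exchange two vectors between two factors. These relations lift uniquely to elements of the ideals in question of filtration degree $2$. So in each case the ideal is generated by a subspace $W$ which, under the adjoint action, is a quotient of $(V\otimes V_*)^{\otimes2}$, respectively of $V^{\otimes4}$.

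Call a factor $e_{\pm i}$ of a basis tensor \emph{good} if $i\in B$ and each of $e_i,e_{-i}$ occurs at most once in the tensor. The tensors with only good factors generate the tensor module. Indeed, suppose that a tensor $w$ has a bad factor $e_{\pm i}$. Replace it by $e_{\pm p}$ for an unused index $p\in B$, and apply the root vector sending $e_{\pm p}$ to $e_{\pm i}$. The result is $\pm w$ plus tensors in which, instead, one factor $e_{\mp i}$ has become $e_{\mp p}$. All tensors involved other than $w$ have fewer bad factors, so induction applies.

A tensor with only good factors is obtained, using the Weyl group and root vectors, from a tensor with factors $e_1,e_{-1},e_2,e_{-2}$ in some order. In case (a), the images of the latter tensors in $W$ are multiples of $s_\sigma(0)$. In case (b), they compare the three ways of pairing these four vectors. So they lie in the span of $s_\sigma(\sigma/2)$ and of its image under a Weyl group element which fixes $\e_1$ and negates $\e_2$.
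\end{proof}

\begin{proposition}\label{fresh}
Let $\g=\fsl(\infty|n)$ and $y\in J_\sigma$, or let $\g=\osp(m|2n)$ and $y=s_\sigma(\sigma/2)$. Then $yz\in\id{r_\sigma}$ for some matching $z$ disjoint from $y$.
\end{proposition}

\begin{proof}
We compute modulo $r_\sigma$, so that $E_{ij}E_{kl}=\sigma E_{il}E_{kj}$ for distinct $i,j,k,l\in B$. In the first case we may do so in $U(\fgl(I))=\bigoplus_kUE_{11}^k$, since the ideal generated there by $r_\sigma$ is $\bigoplus_k\id{r_\sigma}E_{11}^k$.

For distinct $i,p,q\in B$ put
$$\tau_{pq}:=E_{ii}E_{pq}-\sigma E_{iq}E_{pi}.$$
Applying $\ad E_{ji}$ to the relation $E_{ij}E_{pq}=\sigma E_{iq}E_{pj}$, we see that $\tau_{pq}$ does not depend on $i$. In particular, $\tau_{pq}$ commutes with all $E_{kl}$ such that $k,l\notin\{p,q\}$. For a second pair $p',q'$ we have $E_{iq}E_{pi}E_{p'q'}=\sigma E_{iq}E_{pq'}E_{p'i}=E_{pq}E_{iq'}E_{p'i}$. Therefore
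\begin{equation}\label{tau}
\tau_{pq}E_{p'q'}=E_{pq}\tau_{p'q'}.
\end{equation}
If $1,2,p,q,p',q'$ are distinct, then
\begin{equation}\label{cycle}
\begin{aligned}
E_{12}E_{21}E_{pq}E_{p'q'}&=E_{1q}E_{p2}E_{2q'}E_{p'1}=E_{1q}E_{pq'}E_{p'1}+E_{1q}E_{2q'}E_{p2}E_{p'1}\\
&=\sigma E_{1q}E_{p1}\big(E_{p'q'}+E_{2q'}E_{p'2}\big)\\
&=(E_{11}E_{pq}-\tau_{pq})\big(E_{p'q'}+\sigma(E_{22}E_{p'q'}-\tau_{p'q'})\big).
\end{aligned}
\end{equation}
This is the relation $s_\sigma(t)=0$, with $t=\tau_{pq}/E_{pq}$ and with denominators cleared.

Let $\g=\fsl(\infty|n)$. By Lemma \ref{gen}, $y$ lies in the ideal of $U(\fgl(K))$ generated by $s_\sigma(0)$ for some finite $K$. The substitution $x\mapsto x-t\operatorname{str}(x)$ fixes $y$. Hence $y$ is a sum of terms $y'\,t^ks_\sigma(t)\,y''$, with $y',y''\in U(\fgl(K))$ and $k\le d-2$ for some $d$. Choose a matching $z=E_{p_1q_1}\cdots E_{p_dq_d}$ with indices outside $K$. On polynomials in $t$ of degree at most $d$, consider the homomorphism of $U(\fgl(K))$-bimodules
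$$t^k\mapsto\tau_{p_1q_1}\cdots\tau_{p_kq_k}E_{p_{k+1}q_{k+1}}\cdots E_{p_dq_d}.$$
By \eqref{tau}, it does not matter which $k$ of the pairs carry $\tau$. So by \eqref{cycle} each $t^ks_\sigma(t)$ is sent to zero. Since $y$ is sent to $yz$, we get $yz=0$.

Let $\g=\osp(m|2n)$. Identity \eqref{tau} also holds in the conjugate of $\fgl(B)$ in which $i,p,q$ are replaced by $-i,-p,-q$. There $E_{-q,-p}=-E_{pq}$, and computing with the auxiliary index $-i$ we find
$$\tau_{-q,-p}=E_{ii}E_{pq}-\sigma E_{pi}E_{iq}=\tau_{pq}-\sigma E_{pq}.$$
The element $\tau_{p'q'}$ is unchanged, as it can be computed with any other auxiliary index. Adding the two versions of \eqref{tau} gives $2\tau_{pq}E_{p'q'}=\sigma E_{pq}E_{p'q'}$. So after multiplying \eqref{cycle} by a third root vector $E_{p''q''}$, we may replace each $\tau$ by $\frac\sigma2E$. The result is $s_\sigma(\sigma/2)E_{pq}E_{p'q'}E_{p''q''}=0$.
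\end{proof}

\section{The category of bounded weight $\osp$-modules}\label{sec-osp}

Here $\g=\osp(m|2n)$ with $m+n=\infty$. By \cite[Proposition 3.4 and Corollary 3.6]{GPS}, a simple bounded weight $\g$-module is trivial, natural, or annihilated by $J$.

\begin{theorem}\label{osp}
Let $M$ be any $\g$-module all of whose simple subquotients are bounded weight modules. Then $M=M_1\oplus M_2$, where $JM_2=0$ and the simple subquotients of $M_1$ are trivial or natural. If $M\in\cF$, then $M_1$ is semisimple.
\end{theorem}

\begin{proof}
The element $r_\sigma$ lies in $J$ and annihilates $\C$ and $V$. So $r_\sigma M=0$ by Proposition \ref{idem} and Lemma \ref{nak}. By Lemma \ref{gen}, Proposition \ref{fresh} and Lemma \ref{AR}, we get $JT_kM=T_kJM=0$ for some $k$.

The even-degree part of the subalgebra of $Cl(V)$ generated by $e_{\pm i}$, $i\in B$, is the even-degree part of a Weyl or Clifford algebra in infinitely many variables. It is a simple algebra, and matchings have nonzero images in it. Hence $J+T_k=U$. It follows that $M$ is the direct sum of $M_1:=JM$ and $M_2:=T_kM$. No simple subquotient of $M_1$ is annihilated by $J$, since $T_kM_1=0$. The last claim is Lemma \ref{semisimple}(b).
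\end{proof}

\begin{corollary}
For every $n$, including $n=1$, pullback identifies the category of bounded weight $Cl(V)_{ev}$-modules with the category of bounded weight $\g$-modules which have no trivial or natural direct summands. The same is true for bounded generalized weight modules.
\end{corollary}

The blocks of weight $Cl(V)_{ev}$-modules are described in \cite[Section 2]{GPS}.

\section{Simple bounded weight $\fsl(\infty|n)$-modules}\label{sec-simple}

From now on $\g=\fsl(\infty|n)$, $0\le n\le\infty$. Let $r'_-$ be the element $r_-$ with indices $1,2,3,4$ replaced by $9,10,11,12$. Put $w_a:=r_+r'_-z_a$, where $z_a$ is a matching of length $a$ with indices greater than $16$. Then $w_a$ annihilates all modules $Y(\nu)$ and all Schur modules of size less than $a$.

\begin{proposition}\label{key}
Let $M$ be a $\g$-module. Assume that $w_a$ annihilates all simple subquotients of $M$, either over $\g$ or over $\fsl(B)$. Then for every $y\in J$ we have $\id yT_kM=T_k\id yM=0$ for large $k$.
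\end{proposition}

\begin{proof}
The element $w_a$ lies in the enveloping algebra of a subalgebra $\fsl(8)\oplus\fsl(8)\oplus\fsl(2)^{\oplus a}$ of $\fsl(B)$. It generates there the tensor product of the two ideals from Proposition \ref{idem} and of $a$ augmentation ideals. This ideal is idempotent, so $w_aM=0$ by Lemma \ref{nak}.

Choose a matching $z'z''$ disjoint from $y$, with $z'$ of length $2$ and $z''$ of length $a$. Let $\g'\simeq\g$ be obtained by discarding its indices. Apply Proposition \ref{fresh} to $\g'$, for both signs. We obtain a matching $z\in U(\g')$, disjoint from $y$, such that $yz$ lies in the ideal of $U(\g')$ generated by a copy of $r_+$, and also in the one generated by a copy of $r_-$. Moreover, $2z'$ is the sum of a copy of $r_+$ and a copy of $r_-$, both commuting with $\g'$. Hence $yzz'z''\in\id{w_a}$, and Lemma \ref{AR} applies.
\end{proof}

In our notation, the classification in \cite[Sections 5 and 6]{GrP} says that a simple bounded weight $\fsl(\infty)$-module is a Schur module or one of the modules $Y(\nu)$. We deduce the same statement for all $n$. For $n=\infty$ it is due to \cite{CP} and \cite{GPS}, and for finite $n$ the integrable case is treated in \cite{CP}.

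\begin{theorem}\label{simple}
Let $L$ be a simple bounded weight $\g$-module. If $T_kL=0$ for some $k$, then $L$ is a Schur module. Otherwise $L\simeq Y(\nu)$ for some point $\nu$.
\end{theorem}

\begin{proof}
Let $d$ be the largest weight multiplicity of $L$. Splitting the support into cosets of the root lattice of $\fsl(B)$, we write $L$ as a direct sum of $\fsl(B)$-modules with multiplicities at most $d$. So \cite{GrP} applies to all simple $\fsl(B)$-subquotients of $L$.

Suppose that $T_kL=0$. By Lemma \ref{TY}, these subquotients are Schur modules of size less than $k$. Extend $L$ to $\fgl(I)$ so that its weights $\lambda$ have finitely many nonzero coordinates in $B$. For each $\lambda$, the numbers $\lambda_i$, $i\in B$, are then integers which are all nonnegative or all nonpositive, and their sum has absolute value less than $k$. If they always vanish, then $\fsl(B)L=0$ and $L$ is trivial.

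Otherwise, twisting by an automorphism if necessary, we may assume that the largest sum is positive. Among the weights with this sum, choose one whose restriction $\mu$ to $B$ is lexicographically largest. Then $\mu$ is a partition, since the set of restrictions is stable under finite permutations. Let $v\neq0$ be a vector of the chosen weight. We have $E_{ij}v=0$ for $i<j$ in $B$, and $E_{ib}v=0$ for $i\in B$, $b\in I_-$. Also $E_{bj}v=0$ for large $j\in B$, because the weight of this vector has coordinates of both signs in $B$. Taking brackets, we get $E_{bc}v=0$ for all $b,c\in I_-$. Thus $v$ is a highest weight vector of weight $\mu$, and $L\simeq\mathbb S_\mu V$.

Now suppose that $T_kL=L$ for all $k$. For $s\geq5$, a simple $S_s$-module has dimension $1$ or at least $s-1$. So a Schur subquotient of $L$ over $\fsl(B)$ is a symmetric or exterior power, or has size less than $a:=d+5$. Proposition \ref{key} then gives $JL=0$. Since $NL=L$ and $N$ is an ideal of $A$, the formula $c(c'v)=(cc')v$, for $c\in A$ and $c'\in N$, makes $L$ a simple $A$-module. It is well defined because $N$ kills no nonzero vector of $L$. The commutative algebra $H$ preserves the weight spaces, so it has an eigenvector. Hence $L\simeq Y(\nu)$.
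\end{proof}

\section{The category of bounded weight $\fsl(\infty|n)$-modules}\label{sec-cat}

Call a Schur module \emph{isolated} if its partition has at least two rows and at least two columns. An isolated module is not multiplicity free, so it is not annihilated by $J$. All other Schur modules are among the $Y(\nu)$.

\begin{theorem}\label{main}
Every $M\in\cF$, and in particular every bounded weight module, has the form $M_1\oplus M_2$, where $M_1$ is a direct sum of isolated Schur modules and $JM_2=0$.
\end{theorem}

\begin{proof}
We may assume that $M$ is supported on one $Q$-coset. The Schur modules supported on it have the same size; choose $a$ larger than this size. By Theorem \ref{simple}, Proposition \ref{key} applies to $M$. By Theorem \ref{simple} and Lemma \ref{semisimple}, a subquotient of $M$ annihilated by some $T_k$ is a direct sum of Schur modules, so it is annihilated by $T_a$. In particular $T_kM=T_aM$ for $k\ge a$. Put
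$$M':=T_aM,\qquad M'':=\{v\in M\mid T_av=0\}.$$
Then $M''$ and $M/M'$ are direct sums of Schur modules, and Proposition \ref{key} gives
\begin{equation}\label{two}
JM'=0,\qquad JM\subset M''.
\end{equation}

Let $M_1$ be the sum of the isolated submodules of $M''$. Write $M/M'=S_1\oplus S$, where $S_1$ is the sum of the isolated submodules. By \eqref{two}, $M_1\cap M'=0$. Also $JM\subset M''$ maps onto $J(M/M')=S_1$, so $M_1$ maps isomorphically onto $S_1$. Therefore $M=M_1\oplus M_2$, where $M_2$ is the preimage of $S$. Replacing $M$ by $M_2$, we assume that $M/M'=S$, and show that $JM=0$.

Put $S':=M'\cap M''$. By \eqref{two}, $J$ annihilates $M'$ and $M/S'$. Lemma \ref{semisimple} gives $\Ext^1_\cF(S,S')=0$, so the map
$$\Ext^1_\cF(S,M')\to\Ext^1_\cF(S,M'/S')$$
is injective. Hence it suffices to lift the class of $M/S'$ to an extension of $S$ by $M'$ which is annihilated by $J$. That extension is then isomorphic to $M$.

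We construct the lift one cluster at a time, using Theorem \ref{Cmod}. If no vertex of the cluster corresponds to a Schur module, there is nothing to do. Otherwise, by Lemmas \ref{vertices} and \ref{TY}, there is exactly one such vertex $o$, no vertex is missing, and $Z(\cO)=I_\sigma$ for all orbits of the cluster. So representations are given by arrows subject to \eqref{square} and \eqref{zero}. The essential point is that each of these relations connects two \emph{different} vertices.

Let $R'$, $\bar R$ be the representations corresponding to $M'$, $M/S'$, and let $S_o$, $S'_o$ be the spaces at $o$ corresponding to $S$, $S'$. Then $R'_F=\bar R_F$ for $F\ne o$. Choose a splitting $\bar R_o=(R'_o/S'_o)\oplus S_o$, and put
$$R_o:=R'_o\oplus S_o,\qquad R_F:=R'_F\quad(F\ne o).$$
Let an arrow starting at $o$ act as the projection $R_o\to\bar R_o$ followed by the arrow of $\bar R$. Let all other arrows act as in $R'$. The maps $R'\to R\to\bar R$ commute with the arrows. A relation which does not start at $o$ holds in $R$ because it holds in $R'$. A relation which does not end at $o$ holds in $R$ because it holds in $\bar R$. The operators $a_i^2$ are nilpotent on $R'$ and zero on $R/R'$. Thus $R$ is a representation of the cluster, and it provides the lift.
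\end{proof}

\begin{theorem}\label{blocks}
Up to parity change, the blocks of $\cF$ and of $\cB$ are as follows.
\begin{enumerate}
\item[(a)] Each isolated Schur module is the only simple object of a semisimple block.
\item[(b)] Each cluster $\fc$ gives one block. The block of $\cF$ is equivalent to the category of representations of $\fc$. The block of $\cB$ is equivalent to the category of those representations which satisfy \eqref{weight} and have bounded dimensions.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorems \ref{main} and \ref{Cmod}, it remains to see that the category attached to a cluster does not decompose further. Two adjacent vertices $F,F'$ support an indecomposable representation with $R_F=R_{F'}=\C$, $p_{F'F}=1$, $p_{FF'}=0$ and all $\ell_i=0$. By Lemma \ref{vertices}, the adjacency graph of a cluster is connected.
\end{proof}

Let us spell out condition \eqref{weight} for $n\ge1$. At a nonspecial vertex it says that all $\ell_i$ vanish. At the special vertex of $V$ or $V_*$, there is one loop $a_i^2$ for each $i\in I$, and the loops $a_i^2$, $i\in I_+$, and $-a_i^2$, $i\in I_-$, must coincide. At the special vertex of $\C$, there are two loops for each $i$, and the same condition is imposed on their sums. For $n=0$ and $\sigma=+$, the condition at a nonspecial vertex says only that all $\ell_i$ are equal.

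\begin{corollary}
Let $n\geq1$. An indecomposable bounded weight module outside the blocks of $\C$, $V$ and $V_*$ is an isolated Schur module, or the pullback of a weight module over $A_+$ or $A_-$.
\end{corollary}

\begin{proof}
By Lemma \ref{D}, a representation of a single orbit with all $\ell_i=0$ is the same as an $A_\sigma$-module supported on this orbit, with finite multiplicities, on which the $u_i$ act semisimply.
\end{proof}

\begin{corollary}
Let $L,L'\in\cB$ be simple. The space $\Ext^1_\cB(L,L')$ is one dimensional in the following cases, and is zero otherwise:
\begin{enumerate}
\item[(a)] $L$ and $L'$ correspond to adjacent vertices of an orbit;
\item[(b)] $n=0$ and $L\simeq L'$ corresponds to an orbit of sign $+$ with only one vertex.
\end{enumerate}
\end{corollary}

\begin{proof}
An extension between two distinct vertices $F,F'$ of an orbit is given by the scalar $p_{F'F}$. If they are not adjacent, then $p_{F'F}$ factors through a third vertex, since at most one vertex is missing. So it is zero. Vertices which share no orbit have no extensions. A self-extension is given by the operators $\ell_i$ at one vertex, and $\ell_i=0$ if this vertex has a neighbor in direction $i$. Now apply \eqref{weight}.
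\end{proof}

\begin{example}\label{exotic}
Let $n\ge1$. In both examples $R_o$ has a basis $v,v'$, and certain vertices adjacent to $o$ carry the space $\C$. The arrows from $o$ to these vertices send $v$ to $1$ and $v'$ to $0$. All other spaces are zero.
\begin{enumerate}
\item[(a)] In the cluster of $\C$, fix $i\in I$ and take the two neighbors of $o$ in direction $i$. Let the two arrows back to $o$ send $1$ to $v'$ and to $-v'$. Then \eqref{square}, \eqref{zero} and \eqref{weight} hold. We obtain a bounded weight module of length four whose top and socle are the trivial module.
\item[(b)] In the cluster of $V$, take all neighbors $L_i$, $i\in I$, of $o$. Let the arrow back to $o$ send $1$ to $\pm v'$ for $i\in I_\pm$. We obtain a bounded weight module of infinite length with socle layers $V$, $\bigoplus_{i\in I}L_i$, $V$.
\end{enumerate}
Both modules are indecomposable and involve nonspecial vertices of two orbits, so neither is a pullback from $A_+$ or $A_-$. The loops at $o$ act nontrivially, so they are not even subquotients of direct sums of pullbacks of weight modules. \hfill$\bigcirc$
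\end{example}

\end{document}
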